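\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathfrak{B}}

\title{The Finite Partition Model Has No Amorphous Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We show that there are no amorphous sets in the permutation model whose supports are the finite partitions of the set of atoms. This answers a question of Bruce. In fact, every set in this model which cannot be well-ordered is the disjoint union of two sets which cannot be well-ordered. We also determine all supports of an arbitrary element of the model, and use this to characterise the sets which cannot be well-ordered. These results hold for any infinite set of atoms.
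\end{abstract}

\section{Introduction}

In \cite{bruce} Bruce studied a permutation model $V_p$ of set theory with atoms in which the supports are the finite partitions of the set of atoms. Such a partition supports an object if the object is fixed by every permutation which maps each block to itself. Bruce asked whether $V_p$ contains an \emph{amorphous} set, that is, an infinite set which is not the union of two disjoint infinite sets \cite[Section 5]{bruce}. Venkataramani, in a recent comparison of $V_p$ with models based on countable partitions, records this question as still open \cite[Section 10]{venkataramani}. We prove that the answer is no.

The standard example of an amorphous set is the set of atoms in the basic Fraenkel model, where the supports are finite sets (see \cite{jech}; for amorphous sets in general, see \cite{levy,truss}). This example disappears in $V_p$, because every set of atoms is supported by a partition with at most two blocks. But an amorphous set could occur anywhere in the cumulative hierarchy, for example as a quotient of a set of partitions. In the basic Fraenkel model one analyses arbitrary sets by sending each element to its least support. In $V_p$ an element need not have a coarsest support, so this method is not directly available.

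We deal with this in two ways. The first avoids analysing supports. An infinite block of a support can be cut into three large pieces, and the symmetric groups on these pieces commute. On a set which cannot be split, these three groups would have a common large orbit, and this forces them to act on it as abelian groups. The group theory here is classical: it is the argument which shows that a primitive permutation group has at most two minimal normal subgroups (see \cite[Sections 4.2 and 4.3]{dixonmortimer}). It gives more than Bruce asked for, namely that a set which cannot be well-ordered splits into two sets which cannot be well-ordered.

The second is to find a substitute for the coarsest support. To every element $x$ of the model and every cardinal $\lambda$ which is $1$ or infinite, and at most the number of atoms, we attach a canonical finite list of candidate blocks, determined up to sets of size less than $\lambda$. A partition supports $x$ precisely when, for every $\lambda$, each of its blocks lies inside one of these candidates, up to fewer than $\lambda$ exceptions. The technique of merging sets on which a subgroup contains all permutations comes from the theory of infinite symmetric groups \cite{dnt,macphersonneumann}. So does the use of finite partitions modulo small sets, whose stabilisers appear in the study of maximal subgroups \cite{richman,brazil}.

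The paper is organised as follows.\begin{itemize}
\item Section 2 fixes the notation and states the results that we quote.
\item Section 3 proves the splitting theorem and answers Bruce's question.
\item Section 4 describes the supports of an arbitrary element.
\item Section 5 deduces a characterisation of the sets which cannot be well-ordered.
\item Section 6 contains some closing remarks.
\end{itemize}
The reader will only need the basic theory of permutation models, as presented in \cite[Chapter 4]{jech}.

\section{Notation}

We work in a model of ZFA with the axiom of choice, whose set of atoms $A$ is infinite. Cardinalities are always computed in this ground model. For $C \subseteq A$ we write $\Sym(C)$ for the group of permutations of $A$ which fix every atom outside $C$. Permutations of $A$ act on all sets by $\in$-recursion.

Blocks of partitions are nonempty. For a finite partition $P$ of $A$ we put
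\[ G_P = \{ g \in \Sym(A) \, : \, gB = B \mbox{ for all } B \in P \} = \prod_{B \in P} \Sym(B), \]
and we say that $P$ \emph{supports} $x$ if every element of $G_P$ fixes $x$. Any finite refinement of a support is again a support. In particular, we may always assume that the finite blocks of a support are singletons.

The class $V_p$ consists of those $x$ for which every element of the transitive closure of $\{x\}$ has a support. It is a transitive model of ZFA, on which $\Sym(A)$ acts by automorphisms. From now on, \emph{well-orderable} means well-orderable in $V_p$. Finiteness has the same meaning in $V_p$ as in the ground model.

We use two standard facts about permutation models \cite[Chapter 4]{jech}.
\begin{itemize}
\item[(P1)] If $P$ supports $X \in V_p$, then every $G_P$-invariant subset of $X$ or of $X \times X$ belongs to $V_p$.
\item[(P2)] A set $X \in V_p$ is well-orderable if and only if there is one finite partition which supports every element of $X$.
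\end{itemize}
We also use two facts about symmetric groups. The first is part of Baer's classification of their normal subgroups \cite{baer} (see also \cite[Section 8.1]{dixonmortimer}). The second is due to Dixon, Neumann and Thomas \cite{dnt} (see also \cite[Section 2]{macphersonneumann}).
\begin{itemize}
\item[(G1)] If $C$ is infinite, then a normal subgroup of $\Sym(C)$ which contains a permutation moving $|C|$ points is the whole group.
\item[(G2)] If $C \cap D$ is infinite and $|C \cap D| = |C \cup D|$, then $\Sym(C \cup D)$ is generated by $\Sym(C)$ and $\Sym(D)$.
\end{itemize}
It follows from (G1) that $\Sym(C)$ has no nontrivial abelian quotient when $C$ is infinite. Indeed, divide $C$ into triples. A permutation which acts as a $3$-cycle on each triple is a commutator and moves every point of $C$.

\section{Splitting sets}

In this section we answer Bruce's question. We begin with the observation about commuting groups.

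\begin{lemma} \label{three}
Let a group $H$ act on a set $X$, and let $\U$ be an $H$-invariant family of subsets of $X$, any two members of which intersect. Let $K_1, K_2, K_3$ be normal subgroups of $H$ such that elements of $K_i$ commute with elements of $K_j$ whenever $i \neq j$. Suppose that each $K_i$ has an orbit $O_i \in \U$. Then $O_1 = O_2 = O_3$, and the group of permutations which $K_1$ induces on this set is abelian.
\end{lemma}
\begin{proof}
Let $h \in H$. Since $K_i$ is normal, $hO_i$ is an orbit of $K_i$. It belongs to $\U$, so it meets $O_i$ and is therefore equal to $O_i$. Thus each $O_i$ is $H$-invariant. In particular, $O_j$ is a $K_i$-invariant set which meets $O_i$, so $O_i \subseteq O_j$. Hence the three orbits are the same set $O$.

Fix $x \in O$ and let $g \in K_1$. Choose $h \in K_2$ with $hx = gx$. Every $y \in O$ is of the form $kx$ with $k \in K_3$, and then
\[ gy = gkx = kgx = khx = hkx = hy. \]
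So $g$ and $h$ agree on $O$. For $g' \in K_1$ and $y \in O$ we conclude that
\[ gg'y = hg'y = g'hy = g'gy. \qedhere \]
\end{proof}

\begin{lemma} \label{trivial}
Let $C \subseteq A$ be infinite and let $Y \in V_p$ be a well-orderable set which is invariant under $\Sym(C)$. Then $\Sym(C)$ fixes every element of $Y$.
\end{lemma}
\begin{proof}
By (P2) there is a finite partition $R$ which supports every element of $Y$. Some block $D$ of $R$ satisfies $|C \cap D| = |C|$. The kernel of the action of $\Sym(C)$ on $Y$ is a normal subgroup containing $\Sym(C \cap D)$, so by (G1) it is all of $\Sym(C)$.
\end{proof}

\begin{theorem} \label{split}
In $V_p$, every set which is not well-orderable is the union of two disjoint sets which are not well-orderable.
\end{theorem}
\begin{proof}
Suppose that $X$ is a counterexample, and let $P$ be a support of $X$ whose finite blocks are singletons. Put
\[ \U = \{ Y \in V_p \, : \, Y \subseteq X \mbox{ and } X \setminus Y \mbox{ is well-orderable} \}. \]
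This family is $G_P$-invariant. Any two of its members intersect, since otherwise $X$ would be the union of two well-orderable sets. As $X$ is a counterexample, every subset of $X$ in $V_p$ which is not well-orderable belongs to $\U$.

By (P2), the group $G_P$ moves some element of $X$. So there is an infinite block $B \in P$ for which the kernel $N$ of the action of $\Sym(B)$ on $X$ is a proper subgroup. Cut $B$ into three sets $C_1, C_2, C_3$, each of cardinality $|B|$, and let $Q$ be the partition obtained from $P$ by replacing $B$ with these three sets. Put
\[ H = G_Q \qquad \mbox{and} \qquad K_i = \Sym(C_i). \]
The $K_i$ are distinct direct factors of $H$, so they are normal in $H$ and commute with each other. By (G1) none of them is contained in $N$. Hence each $K_i$ has an orbit $O_i \subseteq X$ with more than one element.

We check that $O_i \in V_p$. The relation
\[ E_i = \{ (x, kx) \, : \, x \in X, \, k \in K_i \} \]
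is $H$-invariant, because $hkx = (hkh^{-1})hx$. So $E_i \in V_p$ by (P1), and $O_i$ is one of its equivalence classes.

By Lemma \ref{trivial} the set $O_i$ is not well-orderable, and therefore $O_i \in \U$. Now Lemma \ref{three} says that $K_1$ induces an abelian group on $O_1$. But $K_1$ has no nontrivial abelian quotient, so it acts trivially on $O_1$. This is impossible, since $O_1$ is an orbit of $K_1$ with more than one element.
\end{proof}

\begin{corollary} \label{amorphous}
There is no amorphous set in $V_p$. For each positive integer $n$, every infinite set in $V_p$ has a partition into $n$ infinite sets in $V_p$.
\end{corollary}
\begin{proof}
An infinite well-orderable set is in bijection with an infinite ordinal, and so it splits into two infinite sets. Any other infinite set splits by Theorem \ref{split}, because a set which is not well-orderable is infinite. The second statement follows by induction on $n$.
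\end{proof}

\begin{remark}
One cannot replace $n$ by $\omega$ here. A function $A \to \omega$ in $V_p$ is constant on each block of a support, so it has finite range.
\end{remark}

\section{Supports}

We now determine all the supports of a given element of $V_p$.

To see why there need not be a coarsest one, take an infinite set $C \subseteq A$ with infinite complement. Let $x$ be the set of all $C' \subseteq A$ which differ from $C$ by a finite set. Each partition $\{ C', A \setminus C' \}$ with $C' \in x$ supports $x$. The only common coarsening of these partitions is $\{ A \}$, and this does not support $x$. So the blocks can only be canonical modulo small sets.

Let $\Lambda$ consist of $1$ and the infinite cardinals which are at most $|A|$. For $\lambda \in \Lambda$ and $B \subseteq A$, let $\B_\lambda(B)$ be the quotient of the Boolean algebra $\Pow(B)$ by the ideal of sets of cardinality less than $\lambda$. We write $[C]_\lambda$ for the class of $C$. Thus $\B_1(B)$ is a copy of $\Pow(B)$, and
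\[ [C]_\lambda \leq [D]_\lambda \quad \mbox{if and only if} \quad |C \setminus D| < \lambda. \]
We identify $\B_\lambda(B)$ with the part of $\B_\lambda(A)$ below $[B]_\lambda$. These algebras belong to $V_p$. A \emph{finite partition} of a Boolean algebra is a finite set of pairwise disjoint nonzero elements whose join is the top element.

For infinite $\lambda$, let $\Sym_\lambda(C)$ be the group of those elements of $\Sym(C)$ which move at most $\lambda$ points. Let $\Sym_1(C)$ be the group of those which move finitely many points.

\begin{definition}
Let $x \in V_p$ and $\lambda \in \Lambda$. A set $C \subseteq A$ is \emph{$\lambda$-free for $x$} if every element of $\Sym_\lambda(C)$ fixes $x$.
\end{definition}

Subsets of $\lambda$-free sets are $\lambda$-free, and so are the blocks of any support.

\begin{lemma} \label{merge}
If $C$ and $D$ are $\lambda$-free for $x$ and $|C \cap D| \geq \lambda$, then $C \cup D$ is $\lambda$-free for $x$.
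\end{lemma}
\begin{proof}
For $\lambda = 1$ it suffices to consider a transposition $(a \; b)$ with $a \in C \setminus D$ and $b \in D \setminus C$. For any $c \in C \cap D$ we have $(a \; b) = (a \; c)(b \; c)(a \; c)$, and this fixes $x$.

Let $\lambda$ be infinite and let $g \in \Sym_\lambda(C \cup D)$. Choose $S \subseteq C \cup D$ of cardinality $\lambda$ which contains all points moved by $g$ and also $\lambda$ points of $C \cap D$. By (G2), the permutation $g$ is a product of elements of $\Sym(S \cap C)$ and $\Sym(S \cap D)$. These groups are contained in $\Sym_\lambda(C)$ and $\Sym_\lambda(D)$, respectively, so $g$ fixes $x$.
\end{proof}

\begin{proposition} \label{candidates}
Let $x \in V_p$ and $\lambda \in \Lambda$, and put
\[ F_\lambda(x) = \{ [C]_\lambda \, : \, C \mbox{ is $\lambda$-free for $x$ and } |C| \geq \lambda \}. \]
The maximal elements of $F_\lambda(x)$ form a finite partition $\pi_\lambda(x)$ of $\B_\lambda(A)$, and every element of $F_\lambda(x)$ lies below one of them.
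\end{proposition}
\begin{proof}
Choose a support of $x$ and let $Q_1, \ldots, Q_n$ be its blocks of cardinality at least $\lambda$. The remaining blocks together have fewer than $\lambda$ elements. For a nonempty set $I \subseteq \{ 1, \ldots, n \}$ put $Q_I = \bigcup_{i \in I} Q_i$, and call $I$ \emph{good} if $Q_I$ is $\lambda$-free for $x$.

Singletons are good, and by Lemma \ref{merge} the union of two intersecting good sets is good. So the maximal good sets form a partition of $\{ 1, \ldots, n \}$. The corresponding classes $[Q_I]_\lambda$ belong to $F_\lambda(x)$ and form a finite partition of $\B_\lambda(A)$.

It remains to show that every element of $F_\lambda(x)$ lies below one of these classes. Let $C$ be $\lambda$-free for $x$ with $|C| \geq \lambda$, and put
\[ I = \{ i \, : \, |C \cap Q_i| \geq \lambda \}. \]
Then $I$ is nonempty and $[C]_\lambda \leq [Q_I]_\lambda$. Applying Lemma \ref{merge} once for each $i \in I$ shows that $C \cup Q_I$ is $\lambda$-free. Hence $I$ is good, and it is contained in a maximal good set.
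\end{proof}

The definition of $\pi_\lambda(x)$ involves no choice of support. Consequently,
\[ \pi_\lambda(gx) = g\,\pi_\lambda(x) \qquad \mbox{for all } g \in \Sym(A). \]

\begin{theorem} \label{supports}
For $x \in V_p$ and a finite partition $R$ of $A$, the following are equivalent:
\begin{enumerate}
\item $R$ supports $x$.
\item For every $B \in R$ and $\lambda \in \Lambda$, the class $[B]_\lambda$ lies below a member of $\pi_\lambda(x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$1 \Rightarrow 2$: Every block $B$ is $\lambda$-free for $x$. So $[B]_\lambda$ is zero or belongs to $F_\lambda(x)$, and Proposition \ref{candidates} applies.

$2 \Rightarrow 1$: Fix $B \in R$. We show by induction on $\lambda \in \Lambda$ that $B$ is $\lambda$-free for $x$. The case $\lambda = |A|$ then says that $\Sym(B)$ fixes $x$, which is what we need.

By assumption there is a $\lambda$-free set $C$ such that $E = B \setminus C$ has fewer than $\lambda$ elements. If $\lambda = 1$, then $B \subseteq C$ and we are done. So let $\lambda$ be infinite and let $g \in \Sym_\lambda(B)$. We first find $f \in \Sym_\lambda(B)$ which fixes $x$ and agrees with $g$ on $E$.
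\begin{itemize}
\item If $E$ is finite, extend the restriction of $g$ to $E$ to a permutation $f$ of the finite set $E \cup gE$. Then $f \in \Sym_1(B)$.
\item If $E$ has infinite cardinality $\mu < \lambda$, then $S = \bigcup_{m \in \mathbb{Z}} g^m E$ is a $g$-invariant subset of $B$ of cardinality $\mu$. Let $f$ agree with $g$ on $S$ and be the identity elsewhere. Then $f \in \Sym_\mu(B)$.
\end{itemize}
In both cases $f$ fixes $x$ by the induction hypothesis. The permutation $f^{-1}g$ belongs to $\Sym_\lambda(B)$ and fixes $E$ pointwise, so it belongs to $\Sym_\lambda(C)$. Therefore $f^{-1}g$ fixes $x$, and so does $g$.
\end{proof}

\begin{corollary}
For every set $X \in V_p$, the function on $X$ given by
\[ \pi(x) = (\pi_\lambda(x))_{\lambda \in \Lambda} \]
belongs to $V_p$, and its fibres are well-orderable.
\end{corollary}
\begin{proof}
Each $\pi_\lambda(x)$ is a finite subset of $\B_\lambda(A)$ and hence belongs to $V_p$. Since $\pi$ commutes with permutations, a support of $x$ supports $\pi(x)$, and a support of $X$ supports the restriction of $\pi$ to $X$. By Theorem \ref{supports}, all elements of one fibre have the same supports, so (P2) applies.
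\end{proof}

\section{Sets which cannot be well-ordered}

Theorem \ref{supports} shows that every failure of well-orderability in $V_p$ is detected by a set of finite partitions.

\begin{definition}
Let $B \subseteq A$ be infinite, let $\lambda \in \Lambda$, and let $\rho$ be a finite partition of $\B_\lambda(B)$ with at least two members. The set $\{ g\rho \, : \, g \in \Sym(B) \}$ is called a \emph{partition orbit}.
\end{definition}

Such a set belongs to $V_p$, because its elements do and it is fixed by every permutation which preserves $B$.

\begin{theorem} \label{basis}
For a set $X \in V_p$ the following are equivalent:
\begin{enumerate}
\item $X$ is not well-orderable.
\item In $V_p$ there is a surjection from a subset of $X$ onto a partition orbit.
\end{enumerate}
\end{theorem}
\begin{proof}
$1 \Rightarrow 2$: Let $P$ be a support of $X$ whose finite blocks are singletons. By (P2) some $x \in X$ is not supported by $P$. By Theorem \ref{supports} there are $B \in P$ and $\lambda \in \Lambda$ such that $[B]_\lambda$ lies below no member of $\pi_\lambda(x)$. Then $B$ is not a singleton, so it is infinite. For $y$ in the orbit $Y = G_P \, x$, put
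\[ \rho(y) = \{ c \wedge [B]_\lambda \, : \, c \in \pi_\lambda(y) \} \setminus \{ 0 \}. \]
This is a finite partition of $\B_\lambda(B)$, and $\rho(x)$ has at least two members. The function $\rho$ commutes with $G_P$, so both $Y$ and $\rho$ belong to $V_p$. Since $G_P$ acts on $\B_\lambda(B)$ through its factor $\Sym(B)$, the range of $\rho$ is the partition orbit of $\rho(x)$.

$2 \Rightarrow 1$: Subsets and images of well-orderable sets are well-orderable, so it suffices to prove that no partition orbit is well-orderable. By Lemma \ref{trivial}, we only need to show that $\Sym(B)$ moves every finite partition $\rho$ of $\B_\lambda(B)$ with at least two members.

Represent $\rho$ by a partition $D_1, \ldots, D_k$ of $B$ into sets of cardinality at least $\lambda$, numbered so that $|D_1| = |B|$. Choose $E_1 \subseteq D_1$ and $E_2 \subseteq D_2$, both of cardinality $\lambda$, with $|D_1 \setminus E_1| = |B|$. Let $g$ interchange $E_1$ and $E_2$ and fix all other atoms. Then $gD_1$ meets each of $D_1$ and $D_2$ in at least $\lambda$ points. Hence $[gD_1]_\lambda \notin \rho$, and $g\rho \neq \rho$.
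\end{proof}

For a countable set of atoms only two families of sets are needed.

\begin{corollary}
Suppose that $A$ is countable. A set $X \in V_p$ fails to be well-orderable if and only if, for some infinite $B \subseteq A$, a subset of $X$ maps in $V_p$ onto one of the following:
\begin{enumerate}
\item the set of $k$-element subsets of $B$, for some $k \geq 1$;
\item the set of partitions of $\Pow(B)/\mathrm{fin}$ with exactly $k$ members, for some $k \geq 2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The group $\Sym(B)$ acts transitively and nontrivially on each of these sets. By Lemma \ref{trivial} none of them is well-orderable, which proves one direction.

For the other direction, it suffices by Theorem \ref{basis} to map each partition orbit onto one of these sets. If $\lambda = \omega$, the orbit is already of the second kind. If $\lambda = 1$, it consists of partitions of $B$ with the same block sizes.
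\begin{itemize}
\item If these partitions have at least two infinite blocks, send each to the set of classes of its infinite blocks modulo finite sets.
\item Otherwise send each to the complement in $B$ of its unique infinite block. This complement is finite and nonempty.
\end{itemize}
Both maps commute with all permutations preserving $B$. So they belong to $V_p$, and by transitivity their ranges are of the second and the first kind, respectively.
\end{proof}

\section{Conclusion}

The model $V_p$ contains an infinite set which does not map onto $\omega$, but every infinite set in it can be split into any finite number of infinite pieces. Its elements need not have coarsest supports, but their supports are completely described by canonical finite partitions modulo small sets.

The description of supports depends on working with the full symmetric group, through (G2). Lemma \ref{three} does not. It could therefore be tried on other permutation models in which a support can be refined so that its stabiliser has three commuting direct factors.

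\end{document}
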